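\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Dil}{\mathrm{Dil}}
\title{Sharp Partial Regularity and Fractal Blowup for an Averaged Three-Dimensional Navier-Stokes Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For $1<\alpha<5/4$, Coiculescu found an averaged Navier-Stokes equation with dissipation $(-\Delta)^\alpha$ that blows up on a set of dimension at most $5-4\alpha$. We show that this dimension can be attained, and we include the classical case $\alpha=1$. Given $1\leq\alpha<5/4$ and $0\leq d\leq 5-4\alpha$, we construct a translation-invariant averaged Euler operator $C$ with $\langle C(u,u),u\rangle=0$ and a solution of $\partial_tu+(-\Delta)^\alpha u+C(u,u)=0$, with Schwartz data, whose singular set at the first blowup time has Hausdorff dimension exactly $d$. We also prove that every smooth solution of this equation has a singular set of zero $(5-4\alpha)$-dimensional measure. The latter result holds, with exponent $n+2-4\alpha$, for a class of operators on $\R^n$ containing the Euler operator, whenever $n\geq3$ and $n/4\leq\alpha<(n+2)/4$.
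\end{abstract}

\section{Introduction}
After the pressure is removed by the Leray projection $\mathbb{P}$, the unforced Navier-Stokes equations on $\R^n$ with dissipation of order $\alpha>0$ take the form
\begin{equation}\label{EQ}
\partial_tu+(-\Delta)^\alpha u+B(u,u)=0,\qquad u(t=0)=u_0,
\end{equation}
where $u$ is divergence-free and $B$ is the Euler bilinear operator
$$\E(u,v)=\tfrac12\mathbb{P}\big((u\cdot\nabla)v+(v\cdot\nabla)u\big).$$
The classical case is $\alpha=1$, and the energy is supercritical for $\alpha<(n+2)/4$. By a smooth solution on $[0,T)$ we mean one in $C^1([0,T);H^s)$ for every $s$. For finite $T$, a point is regular if it has a neighborhood $U$ such that each spatial derivative of $u$ is bounded on $U\times[0,T)$. The remaining points form the closed singular set $S_T$. This paper is about how large $S_T$ can be.

We first recall the upper bounds. Following Scheffer \cite{S}, Caffarelli, Kohn, and Nirenberg \cite{CKN} proved a space-time theorem which gives $\mathcal{H}^1(S_T)=0$ for $n=3$ and $\alpha=1$. Katz and Pavlovi\'c \cite{KP} obtained $\dim S_T\leq5-4\alpha$ for $1<\alpha<5/4$; see also O\.za\'nski \cite{O}. The conclusion $\mathcal{H}^{5-4\alpha}(S_T)=0$ is due to Colombo, De Lellis, and Massaccesi \cite{CDM} in that range, to Tang and Yu \cite{TY} for $3/4<\alpha<1$, and to Ren, Wang, and Wu \cite{RWW} for $\alpha=3/4$. Dong and Du \cite{DD} treated $n=4$, $\alpha=1$.

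In the opposite direction, Tao \cite{T} proved blowup for Equation (\ref{EQ}) with $n=3$, $\alpha=1$, and $B$ an \emph{averaged version} of $\E$ that conserves energy. This means an operator $C$ on divergence-free fields with
\begin{equation}\label{AVG}
\langle C(u,v),w\rangle=\int_\Omega\langle\E(T_{1,\omega}u,T_{2,\omega}v),T_{3,\omega}w\rangle\,d\mu(\omega),
\end{equation}
where $\mu$ is a probability measure and $T_{i,\omega}$ is the composition of a rotation, a dilation by a factor in a fixed compact subset of $(0,\infty)$, and a scalar multiplier $m_{i,\omega}$ of order zero. A scalar or matrix multiplier $M$ has order zero if $M(-\xi)=\overline{M(\xi)}$ and all the norms
$$\|M\|_k:=\max_{j\leq k}\,\sup_{\xi\neq0}|\xi|^j|\nabla^jM(\xi)|$$
are finite. One requires $\int\prod_i\|m_{i,\omega}\|_k\,d\mu<\infty$ for every $k$.

Coiculescu \cite[Theorem 1.1]{C} joined the two directions. For $1<\alpha<5/4$ he gave an energy-conserving averaged operator for which blowup occurs and $\dim S_T\leq5-4\alpha$. The operators of \cite{T} and \cite{C} are built from wavelets centered at the origin, and the singularity forms at that one point. These examples therefore leave open whether the exponent $5-4\alpha$ can be lowered.

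Scheffer \cite{S3} produced singular sets of dimension arbitrarily close to one, but for the Navier-Stokes inequality. For the true equations with $\alpha=1$, blowup at a point under a smooth force was recently obtained in \cite{OA}. Lei and Ren \cite{LR} give a simplified proof, and they report an announcement by Alp\"oge and Buckmaster of unforced, discretely self-similar blowup. We know of no earlier example, for the true or an averaged equation, that attains the dimension $5-4\alpha$. Our main theorem provides one for an averaged equation.

\begin{theorem}\label{MAIN}
Let $1\leq\alpha<5/4$ and $0\leq d\leq5-4\alpha$. There is a symmetric averaged version $C$ of $\E$ on $\R^3$ that commutes with translations, satisfies $C(u(2\,\cdot),v(2\,\cdot))=2C(u,v)(2\,\cdot)$, and obeys
$$\langle C(u,u),u\rangle=0$$
for all divergence-free $u\in H^{10}$, such that the following hold for Equation (\ref{EQ}) with $B=C$.
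\begin{enumerate}
\item Every smooth solution on a finite interval $[0,T)$ has $\mathcal{H}^{5-4\alpha}(S_T)=0$.
\item For some divergence-free Schwartz field $u_0$, the solution blows up at a finite time $T$, and $S_T$ is a compact set of Hausdorff dimension exactly $d$. The velocity is unbounded near every point of $S_T\times\{T\}$.
\end{enumerate}
\end{theorem}

The endpoint $d=5-4\alpha$ is allowed. For the ordinary Laplacian we thus get a singular set of dimension one and length zero. The operator $C$ uses neither rotations nor dilations: it multiplies each Fourier triad of $\E$ by a bounded real weight.

The first assertion is a case of a general theorem about the following class.

\begin{definition}\label{ADM}
Put $I(f,g,h):=-\int_{\R^n}\sum_{i,j}f_ig_j\partial_ih_j\,dx$. A bilinear operator $B$ on vector fields in $H^\infty=\bigcap_sH^s$ is \textbf{admissible} if:
\begin{enumerate}
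\item There are matrix multipliers $M_{i,\omega}$ of order zero, with $\int\prod_i\|M_{i,\omega}\|_k\,d\mu<\infty$ for all $k$, such that
$$\langle B(u,v),w\rangle=\int_\Omega I(M_{1,\omega}u,M_{2,\omega}v,M_{3,\omega}w)\,d\mu(\omega).$$
\item $\langle B(u,u),u\rangle=0$ for all $u\in H^\infty$.
\end{enumerate}
\end{definition}

Suppose that $C$ conserves energy and has the form (\ref{AVG}) with trivial rotations and dilations, as $\E$ itself does. Then $C(\mathbb{P}\,\cdot,\mathbb{P}\,\cdot)$ is admissible: take $M_i=m_i\mathbb{P}$ and exchange $m_1,m_2$ with probability $1/2$.

\begin{theorem}\label{PR}
Let $n\geq3$ and $n/4\leq\alpha<(n+2)/4$, and let $B$ be admissible. Every smooth solution of Equation (\ref{EQ}) on a finite interval $[0,T)$ satisfies $\mathcal{H}^{n+2-4\alpha}(S_T)=0$.
\end{theorem}

\begin{corollary}\label{COR}
For $n\geq3$ and $n/4\leq\alpha<(n+2)/4$, the singular set of a smooth solution of the $\alpha$-dissipative Navier-Stokes equations at its first blowup time has zero $(n+2-4\alpha)$-dimensional Hausdorff measure.
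\end{corollary}

The corollary is known in the cases listed above. In general dimension it improves \cite[Corollary 1.4]{C}, which assumes $\alpha>(n+1)/4$ and bounds only the dimension. Two limits of our results should be stated. Admissible operators commute with translations, so Theorem \ref{PR} does not cover all the amenable operators of \cite{C}. Also, our singular sets lie on a line, so we do not decide whether $5-4\alpha$ is attained when $3/4\leq\alpha<1$.

The proof of Theorem \ref{PR} combines the iteration over scales of \cite{CKN} with energies localized in frequency, as in \cite{KP} and \cite{C}. The additional observation is that the cancellation identity, applied to $\phi u$, controls the energy flux against the cutoff $\phi^3$. This replaces the barrier of \cite{KP}, \cite{O}, and \cite{C}.

For the blowup we follow Tao's plan of embedding a system of quadratic ``gates'' with a delay mechanism. Branching cascades appear in \cite{S3} and \cite{KP2}. Amplification of a small seed is used in \cite{T}, in Palasek's forced shell model \cite{P}, and in the unforced result announced in \cite{CDP}. Our system is a weighted Toda lattice in Flaschka's variables \cite{F}, with seeds added. The main difficulty is that all branches must blow up at the same instant. We arrange this by an exact embedding, in which different branches do not interact even in the presence of dissipation.

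Section 2 proves Theorem \ref{PR} from a local energy estimate established in Section 3. Section 4 constructs the blowup and completes the proof of Theorem \ref{MAIN}. Section 5 contains four technical lemmas.

\section{Partial Regularity}
\subsection{Comparing Two Scales}
Write $\Lambda=(-\Delta)^{1/2}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$, and let $B_R$ be the ball of radius $R$ about the origin. Let $P_{\leq j}$ have symbol $p(2^{-j}\xi)$, where $p\in C_c^\infty(B_2)$ is radial and equals one on $B_1$. Set $P_{>j}=1-P_{\leq j}$ and $P_j=P_{\leq j}-P_{\leq j-1}$. The letter $K$ denotes a constant that may change between lines. It is independent of the integer $J\geq0$ below, whereas $K_J$ may depend on $J$.

In Sections 2, 3, and 5.1 we assume the hypotheses of Theorem \ref{PR}. Put $\beta=n+2-4\alpha$. Since $\alpha>1/2$, we can fix $\gamma',\gamma$ with
$$\beta<n+1-2\alpha<\gamma'<\gamma<\min(n,\,n+2-2\alpha).$$
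We measure local size by the norm
$$\|f\|_*:=\sup_{R\geq1}R^{-\gamma/2}\|f\|_{L^2(B_R)}.$$
The cancellation identity gives the energy law
\begin{equation}\label{ENERGY}
\|u(t)\|_2^2+2\int_0^t\|\Lambda^\alpha u\|_2^2\,ds=\|u_0\|_2^2.
\end{equation}
For $z=(x,t)$ and $0<r^{2\alpha}\leq t\leq T$, let $u_{z,r}(y,s)=r^{2\alpha-1}u(x+ry,t+r^{2\alpha}s)$. This field solves Equation (\ref{EQ}) for an admissible operator whose multipliers have the same norms as those of $B$. Define
$$A(z,r)=\sup_{-1\leq s<0}\|u_{z,r}(s)\|_*^2,\qquad D(z,r)=\int_{-1}^0\|\Lambda^\alpha u_{z,r}\|_*^2\,ds,\qquad E=A+D.$$
These are finite by Equation (\ref{ENERGY}). In Section 3 we prove that $v=P_{>J}u_{z,r}$ satisfies
\begin{equation}\label{LOCAL}
\sup_{-\frac12\leq s<0}\|v\|_{L^2(B_{1/2})}^2+\int_{-1/2}^0\|\Lambda^\alpha v\|_{L^2(B_{1/2})}^2\,ds\leq\big(K2^{-J/2}+K_JA^{1/2}\big)D.
\end{equation}
Here and in the next proposition, $A,D,E$ without arguments are evaluated at $(z,r)$.

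\begin{proposition}\label{TWOSCALE}
For $0<\theta\leq1/2$,
\begin{equation}\label{DECAYA}
A(z,\theta r)\leq K\theta^{\gamma-\beta}A+K\theta^{-\beta}(1+A^{1/2})D.
\end{equation}
If $E\leq1$, then for every $J\geq0$,
\begin{equation}\label{DECAYE}
E(z,\theta r)\leq\Big(K\theta^{\gamma-\beta}+K\theta^{-\beta}2^{-J/2}+K_J\theta^{-\beta}E^{1/2}\Big)E.
\end{equation}
\end{proposition}
\begin{proof}
Write $u$ for $u_{z,r}$, and set $N(f)=\sup_{\rho\geq\theta}\rho^{-\gamma}\|f\|^2_{L^2(B_\rho)}$. A change of variables and $\theta^{2\alpha}\leq1/2$ give
$$A(z,\theta r)\leq\theta^{\gamma-\beta}\sup_{-\frac12\leq s<0}N(u),\qquad D(z,\theta r)\leq\theta^{\gamma-\beta}\int_{-1/2}^0N(\Lambda^\alpha u)\,ds.$$
Treating $\rho\geq1/2$ and $\rho<1/2$ separately and using $\gamma<n$, we have
$$N(f)\leq K\|f\|_*^2+K\|P_{\leq J}f\|^2_{L^\infty(B_1)}+2\theta^{-\gamma}\|P_{>J}f\|_{L^2(B_{1/2})}^2.$$
With $J=0$, Equation (\ref{LOCAL}) and Lemma \ref{MULT}(b) yield Equation (\ref{DECAYA}).

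For general $J$, apply Duhamel's formula from time $-1$ to $\Lambda^\sigma P_{\leq J}u$, where $\sigma\in\{0,\alpha\}$. For $1/2\leq\tau\leq1$, the kernel of $\Lambda^\sigma P_{\leq J}e^{-\tau\Lambda^{2\alpha}}$ is bounded by $K\langle x\rangle^{-n}$, uniformly in $J$. We bound the linear term by Equation (\ref{TAIL}) and the nonlinear term by Lemma \ref{MULT}(f), and find
$$\|\Lambda^\sigma P_{\leq J}u(s)\|_{L^\infty(B_1)}\leq KA^{1/2}+K_JA,\qquad-\tfrac12\leq s<0.$$
Together with Equation (\ref{LOCAL}), this proves Equation (\ref{DECAYE}).
\end{proof}

\subsection{Regularity from Small Local Energy}
\begin{proposition}\label{EPSREG}
There is $\epsilon_0>0$ such that $x_0\notin S_T$ whenever $E((x_0,T),r_0)\leq\epsilon_0$ for some $r_0$.
\end{proposition}
\begin{proof}
In Equation (\ref{DECAYE}) choose $\theta$, then $J$, then $\epsilon_1$, so that $E(z,r)\leq\epsilon_1$ implies $E(z,\theta r)\leq\theta^{\gamma'-\beta}E(z,r)$. Let $U=x_0+B_{r_0}$ and $t_1=T-r_0^{2\alpha}/2$. For $z\in U\times[t_1,T)$, inclusion of balls gives $E(z,r_0/2)\leq K\epsilon_0$, and we take $K\epsilon_0\leq\epsilon_1$. From here on, constants may depend on $u$ and $r_0$. Iterating,
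$$E(z,r)\leq Kr^{\gamma'-\beta}\qquad(0<r\leq r_0/2).$$
Apply Lemma \ref{MULT}(f) with the multiplier $P_0$ to $u_{z,r}(\cdot,0)$, where $r=2^{-j}$. Undoing the scaling, we obtain
\begin{equation}\label{START}
|P_jB(u,u)|\leq Kr^{1-4\alpha+\gamma'-\beta}=K2^{j(n+1-\gamma')}\quad\textrm{on }U\times[t_1,T)
\end{equation}
for large $j$, and hence by the energy bound for all $j\geq1$.

Say that $f$ has regularity $s$ if $\sup_{j\geq1}2^{js}|P_jf|$ is bounded on $U'\times[t_1,T)$ for each $U'\Subset U$. For $s>0$ and $f$ bounded in $L^1+L^2$, this is the usual description of a uniform local bound in the H\"older-Zygmund space $C_*^s$, which is an algebra. For $M$ of order zero and a suitable $c>0$, the kernels of
$$P_jM,\qquad2^{-j}\nabla P_jM,\qquad e^{c\tau2^{2\alpha j}}P_je^{-\tau\Lambda^{2\alpha}}\quad(\tau\geq0)$$
are $O(2^{nj}\langle2^jx\rangle^{-N})$ for every $N$. Since $\|u\|_2\leq K$ and $\|P_jB(u,u)\|_1\leq K2^j$, the contribution of points at a fixed positive distance is $O(2^{-Nj})$ for every $N$.

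Two implications follow. If $B(u,u)$ has regularity $s$, then $u$ has regularity $s+2\alpha$, by Duhamel's formula from time $t_1$. If $u$ has regularity $s>0$, then so do $M_iu$ and $M_1u\otimes M_2u$, and hence $B(u,u)$ has regularity $s-1$. By Equation (\ref{START}), $u$ has regularity $\gamma'-n-1+2\alpha>0$. Each further round gains $2\alpha-1>0$, so $x_0$ is regular.
\end{proof}

\subsection{Covering the Singular Set}
\begin{proof}[Proof of Theorem \ref{PR}]
Let
$$q(x,\rho)=\rho^{-\beta}\int_{(T-\rho^{2\alpha})_+}^T\int_{x+B_\rho}|\Lambda^\alpha u|^2.$$
Suppose that $q(x,\rho)\to0$ as $\rho\to0$. Then $q(x,\cdot)$ is bounded, and for $z=(x,T)$,
$$D(z,r)\leq K\sum_{j\geq0}2^{-j(\gamma-\beta)}q(x,2^jr)\longrightarrow0\qquad(r\to0).$$
For a small fixed $\theta$, Equation (\ref{DECAYA}) and Young's inequality give $A(z,\theta r)\leq\frac12A+K(D+D^2)$. Thus $E(z,\theta^jr)\to0$, and $x\notin S_T$ by Proposition \ref{EPSREG}.

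It follows that $S_T$ lies in the union of the sets $F_k=\{x:\limsup_{\rho\to0}q(x,\rho)>1/k\}$. Given $\rho_0>0$, the Vitali lemma provides disjoint balls $x_i+B_{\rho_i}$, with $\rho_i<\rho_0$ and $q(x_i,\rho_i)>1/k$, whose fivefold dilates cover $F_k$. Then
$$\sum_i\rho_i^\beta\leq k\int_{T-\rho_0^{2\alpha}}^T\|\Lambda^\alpha u\|_2^2\,dt,$$
which tends to zero with $\rho_0$. Hence $\mathcal{H}^\beta(F_k)=0$ for all $k$.
\end{proof}

\section{Estimates for the Local Energy}
We write $u$ for $u_{z,r}$ and, at a fixed time, set
$$v=P_{>J}u,\qquad u_L=P_{\leq J}u,\qquad a=\|u\|_*,\qquad b=\|\Lambda^\alpha u\|_*.$$
Fix a nonnegative $\phi\in C_c^\infty(B_1)$ equal to one on $B_{1/2}$, and $\chi\in C_c^\infty(B_3)$ equal to one on $B_2$. We use Lemma \ref{MULT} and Equation (\ref{TAIL}) throughout. In particular, $\|v\|_*\leq K\min(a,2^{-\alpha J}b)$.

\subsection{The Dissipation Term}
\begin{proposition}\label{DISS}
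We have $\langle\Lambda^{2\alpha}v,\phi^3v\rangle\geq\int\phi^3|\Lambda^\alpha v|^2-K2^{-J/2}b^2$.
\end{proposition}
\begin{proof}
The error is $\langle\Lambda^\alpha v,[\Lambda^\alpha,\phi^3]v\rangle$, and $\|\Lambda^\alpha v\|_*\leq Kb$. On $B_2$ write
$$[\Lambda^\alpha,\phi^3]v=[\Lambda^\alpha,\phi^3](\chi v)-\phi^3\Lambda^\alpha((1-\chi)v).$$
Since $\big||\xi|^\alpha-|\xi'|^\alpha\big|\leq K\langle\xi-\xi'\rangle^{\alpha+1}\langle\xi'\rangle^{\alpha-1}$, the first term has $L^2$ norm at most $K\|\chi v\|_{H^{\alpha-1/2}}\leq K2^{-J/2}b$. Away from the origin the kernel of $\Lambda^\alpha$ is $O(|x|^{-n-\alpha})$, so the second term is bounded by $K\|v\|_*$. Outside $B_2$ the commutator equals $\Lambda^\alpha(\phi^3v)=O(|x|^{-n-\alpha}\|v\|_*)$. Pairing these bounds with $\Lambda^\alpha v$ proves the claim.
\end{proof}

\subsection{The Nonlinear Term}
We shall need the bound
\begin{equation}\label{TRI}
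|I(f_1,f_2,f_3)|\leq K\|f_i\|_{H^1}\prod_{j\neq i}\|f_j\|_{H^{n/4}},\qquad i=1,2,3.
\end{equation}
For $i=3$ it follows from $H^{n/4}\subset L^4$. For $i=1,2$ we use the product law $\|fg\|_{\dot H^{s+t-n/2}}\leq K\|f\|_{\dot H^s}\|g\|_{\dot H^t}$, valid for $|s|,|t|<n/2$ and $s+t>0$ \cite[Corollary 2.55]{BCD}. With $(s,t)=(1,n/4)$ it puts $f_1\otimes f_2$ in $\dot H^{1-n/4}$, while $\nabla f_3\in\dot H^{n/4-1}$.

\begin{proposition}\label{NONLIN}
We have $|\langle P_{>J}B(u,u),\phi^3v\rangle|\leq K_Jab^2$.
\end{proposition}
\begin{proof}
Each bound below carries a factor $\prod_i\|M_i\|_k$ for some $k$. It is integrable in $\omega$, and we suppress it. Put
$$w=\phi^3v,\qquad h=M_3P_{>J}w,\qquad f_i=M_iv,\qquad g_i=M_iu_L.$$
Then $\|h\|_{H^\alpha}\leq Kb$, and $|h|+|\nabla h|\leq Kb|x|^{-n}$ outside $B_2$. We must estimate the integral over $\Omega$ of
$$I(g_1,g_2,h)+I(g_1,f_2,h)+I(f_1,g_2,h)-I(f_1,f_2,M_3P_{\leq J}w)+I(f_1,f_2,M_3w).$$

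\emph{Two low inputs.} After integration by parts, the first term is at most $K\int(|\nabla g_1||g_2|+|g_1||\nabla g_2|)|h|$. The ball $B_2$ contributes at most $K_Jab^2$. The dyadic annulus $|x|\sim R$ contributes at most $K_JR^{(\gamma-n)/2}ab^2$, which is summable.

\emph{One low input.} The second term is at most
$$K\|\chi g_1\otimes f_2\|_{H^{1/2}}\|h\|_{H^{1/2}}+Kb\int\langle x\rangle^{-n}|g_1||f_2|\leq K_Jab^2.$$
The third is treated in the same way.

\emph{Low output.} Since $|\nabla M_3P_{\leq J}w|\leq K_Ja\langle x\rangle^{-n}$, the fourth term is at most $K_Jab^2$.

\emph{Three high frequencies.} We have $\|f_i\|_{L^4(B_2)}\leq Kb$, because $\alpha\geq n/4$. Moreover,
\begin{align*}
I(f_1,f_2,M_3w)={}&I(\phi f_1,\phi f_2,\phi f_3)-2\int\phi^2(f_1\cdot\nabla\phi)(f_2\cdot f_3)\\
&+I(f_1,f_2,[M_3,\phi^3]v).
\end{align*}
Here $\|f_3\|_{L^2(B_1)}\leq Ka$. The gradient of the commutator has $L^2$ norm at most $Ka$ and is $O(a|x|^{-n})$ outside $B_2$. Hence the last two terms are $O(ab^2)$.

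Next, $M_i(\phi v)$ and $\phi f_i$ both have $H^\alpha$ norm at most $Kb$, and their difference $[M_i,\phi]v$ has $H^1$ norm at most $Ka$. Replacing one argument at a time and using Equation (\ref{TRI}), we get
$$I(\phi f_1,\phi f_2,\phi f_3)=I(M_1(\phi v),M_2(\phi v),M_3(\phi v))+O(ab^2).$$
The first term on the right integrates over $\Omega$ to $\langle B(\phi v,\phi v),\phi v\rangle=0$.
\end{proof}

Testing the equation for $v$ against $\phi^3v$ now gives
$$\frac12\frac{d}{ds}\int\phi^3|v|^2+\int\phi^3|\Lambda^\alpha v|^2\leq(K2^{-J/2}+K_Ja)b^2.$$
Since $\int\phi^3|v|^2\leq K2^{-2\alpha J}b^2$, there is a time in $[-1,-1/2]$ at which $\int\phi^3|v|^2\leq K2^{-2\alpha J}D$. Integrating from that time proves Equation (\ref{LOCAL}).

\section{Blowup on a Cantor Set}
From now on $n=3$, except in Section 5.1. The Fourier transform is unitary, and $\Dil\,u:=2^{3/2}u(2\,\cdot)$.

\subsection{Weighted Euler Operators}
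Let $\Gamma=\{(\xi_1,\xi_2,\xi_3):\xi_1+\xi_2+\xi_3=0\}$. For vectors $v_i\perp\xi_i$ put
$$s_1=(v_1\cdot\xi_2)(v_2\cdot v_3),\quad s_2=(v_2\cdot\xi_3)(v_3\cdot v_1),\quad s_3=(v_3\cdot\xi_1)(v_1\cdot v_2).$$
A \textbf{weight} is a bounded, real, even function $m$ on $\Gamma$ that is symmetric in its three arguments. We define $\E_m$ on divergence-free fields, with divergence-free values, by
\begin{equation}\label{EM}
\langle\E_m(u_1,u_2),u_3\rangle=\frac{\ii}{2(2\pi)^{3/2}}\int_\Gamma m\,(s_1-s_2)\,d\xi_1d\xi_2,\qquad v_i=\hat u_i(\xi_i).
\end{equation}
The weight $m=1$ gives $\E$. The operator $\E_m$ is symmetric and commutes with translations. The cyclic permutations of $s_1-s_2$ add up to zero, so $\langle\E_m(u,u),u\rangle=0$. This is the classical conservation of energy within each triad; see \cite{W}.

\begin{theorem}\label{BLOWUP}
Let $0<\alpha<5/4$ and $0\leq d\leq\min(1,5-4\alpha)$. There is a weight $m^*\in C_c^\infty(\Gamma)$, supported where $2\leq|\xi_i|\leq5$ for all $i$, with the following property. For
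\begin{equation}\label{MSUM}
m=\sum_{j\in\Z}m^*(2^{-j}\,\cdot),
\end{equation}
Equation (\ref{EQ}) with $B=\E_m$ has a solution as in the second assertion of Theorem \ref{MAIN}.
\end{theorem}

The solution will be axisymmetric without swirl. Write $\xi=(\eta,\zeta)\in\R^2\times\R$ and $r=|\xi|$, and let $\mathbf{e}$ be the vertical unit vector. The vector
$$e(\xi)=\operatorname{sgn}(\zeta)\,\frac{r^2\mathbf{e}-\zeta\xi}{r|\eta|}$$
has length one, is orthogonal to $\xi$, and is odd in $\xi$. Given a profile $F(r,\zeta)$ with $F(r,-\zeta)=\overline{F(r,\zeta)}$, define a real divergence-free field $[F]$ by
$$\widehat{[F]}(\xi)=\ii\,(2\pi r)^{-1/2}F(r,\zeta)\,e(\xi).$$
Then $\langle[F],[G]\rangle=\int\overline{F}G\,dr\,d\zeta$. These are exactly the divergence-free fields invariant under the group $O(2)$ fixing $\mathbf{e}$. Indeed, the reflection fixing $\xi$ and $\mathbf{e}$ forces the Fourier transform of an invariant field to be parallel to $e(\xi)$.

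Suppose that $m$ depends only on $\mathbf{r}=(r_1,r_2,r_3)$ and $\boldsymbol{\zeta}=(\zeta_1,\zeta_2,\zeta_3)$. Then $\E_m$ commutes with $O(2)$, so it preserves this class. For integrands depending only on $(\mathbf{r},\boldsymbol{\zeta})$, polar coordinates and the law of cosines give $d\eta_1d\eta_2=4\pi r_1r_2r_3|\eta_1\wedge\eta_2|^{-1}d\mathbf{r}$. Thus, with $d\boldsymbol{\zeta}=d\zeta_1d\zeta_2$,
\begin{equation}\label{AXI}
\langle\E_m([F_1],[F_2]),[F_3]\rangle=\int m\,a_3\prod_{j=1}^3F_j(r_j,\zeta_j)\,d\mathbf{r}\,d\boldsymbol{\zeta},
\end{equation}
where, evaluating the $s_i$ at $v_j=e(\xi_j)$,
\begin{equation}\label{COEFF}
(a_1,a_2,a_3)=\frac{\sqrt{r_1r_2r_3}}{4\pi^2|\eta_1\wedge\eta_2|}\,(s_2-s_3,\ s_3-s_1,\ s_1-s_2).
\end{equation}
The functions $a_i(\mathbf{r},\boldsymbol{\zeta})$ are smooth where all $\zeta_j\neq0$ and the $|\eta_j|$ form a nondegenerate triangle. They are even in $\boldsymbol{\zeta}$, they sum to zero, and permuting the three frequencies permutes them.

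\subsection{A Translation-Invariant Pump}
The coordinates $(r,\zeta)$ separate two effects: dissipation acts only on $r$, and vertical translation only on $\zeta$. We use three triples of radii,
\begin{equation}\label{TRIPLES}
(\varrho_1,\varrho_2,\varrho_3)=(2,2,3),\quad(3,3,2),\quad(3,3,4).
\end{equation}
Let $L_2=L_3=\{\pm1,\ldots,\pm8\}$ and $L_4=2L_2$. For each triple, let $\mathcal{L}$ be the set of $\mathbf{l}\in L_{\varrho_1}\times L_{\varrho_2}\times L_{\varrho_3}$ with $l_1+l_2+l_3=0$. Put $(\kappa_1,\kappa_2,\kappa_3)=(\frac12,\frac12,-1)$.

Lemma \ref{CARRIER} supplies small numbers $h,\delta$ and coefficients $w_{\mathbf{l}}$ that replace the variable coefficients $a_i$ by constants. Fix $\tau>0$ with $8\tau<\delta$ and $h/\tau\in\Z$, and set $\ell=2\pi/\tau$. Lemma \ref{ENV} supplies envelopes $\varphi_\varrho$ and a function $\Theta$ that remove interactions between different points of $\ell\Z$.

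For real $G\in L^2(\varrho-\delta,\varrho+\delta)$, $z\in\ell\Z$, and finite $Z\subset\ell\Z$, define
$$\psi_\varrho(G,z)=\Big[\tfrac14G(r)e^{-\ii z\zeta}\sum_{l\in L_\varrho}\varphi_\varrho(\zeta-hl)\Big],\qquad\psi_\varrho(G,Z)=|Z|^{-1/2}\sum_{z\in Z}\psi_\varrho(G,z).$$
The field $\psi_\varrho(G,z)$ is the translate of $\psi_\varrho(G,0)$ by $z\mathbf{e}$. The sixteen envelopes have disjoint supports and $e^{\ii zh}=1$. By Lemma \ref{ENV},
\begin{equation}\label{ORTH}
\langle\psi_\varrho(G,z),\psi_\varrho(G',z')\rangle=\delta_{zz'}\int GG'\,dr.
\end{equation}
The next proposition realizes the pump gate of \cite[Section 5]{T} at all points of $Z$ at once.

\begin{proposition}\label{PUMP}
Let $(\varrho,\varrho,\varrho')$ be a triple in (\ref{TRIPLES}). Let $g,g'$ be smooth real functions compactly supported within distance $\delta$ of $\varrho,\varrho'$ respectively. Let $Z\subset\ell\Z$ be finite with $Z-Z\subset4\ell\Z$, and let $Z'$ be either $Z$ or $Z+\{-\ell,\ell\}$. There is a weight $m\in C_c^\infty(\Gamma)$ such that
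$$-\E_m(u,u)=|Z'|^{-1/2}\big(X^2\,\psi_{\varrho'}(g',Z')-XX'\,\psi_\varrho(g,Z)\big)$$
for every $u=\psi_\varrho(G,Z)+\psi_{\varrho'}(G',Z')$, where $X=\int Gg$ and $X'=\int G'g'$. It vanishes unless two of the $r_i$ lie in $\operatorname{supp}g$ and the third in $\operatorname{supp}g'$, and $\|m\|_{C^N}\leq K_N\|g\|_{C^N}^2\|g'\|_{C^N}$.
\end{proposition}
\begin{proof}
Write $(g_1,g_2,g_3)=(g,g,g')$. First let $Z'=Z$, and set
$$m^0=g_1(r_1)g_2(r_2)g_3(r_3)\sum_{\mathbf{l}\in\mathcal{L}}w_{\mathbf{l}}(\mathbf{r},\boldsymbol{\zeta}-h\mathbf{l})\,\Theta(\boldsymbol{\zeta}-h\mathbf{l}).$$
This function is real, even, and symmetric in the first two frequencies. The sum $m$ of its three cyclic permutations is a weight with the stated support and bounds. If $u=[F_u]$, Equation (\ref{AXI}) gives
$$\langle\E_m(u,u),[F]\rangle=\sum_{i=1}^3\int m^0a_i\,F(r_i,\zeta_i)\prod_{j\neq i}F_u(r_j,\zeta_j)\,d\mathbf{r}\,d\boldsymbol{\zeta}.$$
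Fix $i$, and insert the profile of a single field $\psi_{\varrho_j}(G_j,z_j)$ in each slot $j\neq i$. In the term indexed by $\mathbf{l}$, substitute $\boldsymbol{\zeta}=h\mathbf{l}+\boldsymbol{\vartheta}$. Those two profiles become $\frac14G_j(r_j)e^{-\ii z_j\vartheta_j}\varphi_{\varrho_j}(\vartheta_j)$, which do not depend on $\mathbf{l}$. We may therefore sum over $\mathbf{l}$ with $l_i$ fixed by Equation (\ref{CARRID}), and then integrate in $\boldsymbol{\vartheta}$ by Equation (\ref{ENVID}). The result is zero if the two centers $z_j$ differ. If both equal $z$, it is
$$\kappa_i\Big(\prod_{j\neq i}\int G_jg_j\Big)\langle\psi_{\varrho_i}(g_i,z),[F]\rangle.$$
Summing over $z\in Z$ and over $i$ proves the claim.

If $Z'=Z+\{-\ell,\ell\}$, then $|Z'|=2|Z|$, and we multiply $m^0$ by $\cos(\ell\zeta_3)$. This replaces the field in the third slot by the mean of its translates by $\pm\ell\mathbf{e}$. For $i=3$ the output is
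$$\kappa_3X^2\frac1{2|Z|}\sum_{z'\in Z'}\psi_{\varrho'}(g',z')=-|Z'|^{-1/2}X^2\psi_{\varrho'}(g',Z').$$
For $i=1,2$, the mean of the translates of $\psi_{\varrho'}(G',Z')$ contains each $\psi_{\varrho'}(G',z)$, $z\in Z$, with coefficient $|Z'|^{-1/2}$. Its other terms are centered outside $Z$ and contribute nothing. Each of these two slots thus gives $\frac12|Z'|^{-1/2}XX'\psi_\varrho(g,Z)$.
\end{proof}

\subsection{The Cascade Operator}
Generations are indexed by $k\geq k_0$, where $k_0$ is large in terms of $\alpha,d,\delta$. If $d=0$, put $n_k=0$. If $d>0$, put
$$n_k=\lfloor dk-4\sqrt k\rfloor-\lfloor dk_0-4\sqrt{k_0}\rfloor.$$
Then $n_{k+1}-n_k\in\{0,1\}$ and $n_k/k\to d$. Let $\mathcal{N}=\{k:n_{k+1}>n_k\}$, and define
$$Z_{k_0}=\{0\},\qquad Z_k'=\begin{cases}Z_k+\{-\ell,\ell\},&k\in\mathcal{N},\\Z_k,&k\notin\mathcal{N},\end{cases}\qquad Z_{k+1}=2Z_k'.$$
By induction, $Z_k-Z_k\subset4\ell\Z$ and $|Z_k|=2^{n_k}$. Set
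$$c_k=2^{5k/2-\sqrt k}|Z_k|^{-1/2},\qquad\nu_k=2^{2\alpha(k+2)},\qquad\epsilon_k=e^{-k^5}.$$
The assumptions $d\leq5-4\alpha$ and $\alpha<5/4$ give $c_k\geq2^{2\alpha k+\sqrt k}$. Consequently
\begin{equation}\label{RATES}
\nu_k\leq k^{-10}c_k,\qquad2^k\leq c_k\leq8^k,\qquad c_{k+1}\leq8c_k.
\end{equation}

Let $\mathcal{I}_k=(1+\frac1{k+1},1+\frac1k)$. The intervals $2^j\varrho\,\mathcal{I}_k$, with $j\in\Z$, $\varrho\in\{2,3\}$, and $k\geq k_0$, are pairwise disjoint. By rescaling one bump, choose real $g_k\in C_c^\infty(\mathcal{I}_k)$ with $\|g_k\|_2=1$ and with each $C^N$ norm growing polynomially in $k$. Put $g_{k,\varrho}(r)=\varrho^{-1/2}g_k(r/\varrho)$. Our modes are the orthonormal Schwartz fields
$$U_k=\Dil^k\psi_2(g_{k,2},Z_k),\qquad V_k=\Dil^k\psi_3(g_{k,3},Z_k).$$
Since $\Dil[F]=[\frac12F(r/2,\zeta/2)]$, we also have $U_{k+1}=\Dil^k\psi_4(g_{k+1,4},Z_k')$.

Proposition \ref{PUMP} gives three weights:
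\begin{align*}
m_k^{1}&\quad\textrm{for }(2,2,3),\textrm{ with }(g,g',Z,Z')=(g_{k,2},g_{k,3},Z_k,Z_k),\\
m_k^{2}&\quad\textrm{for }(3,3,2),\textrm{ with }(g,g',Z,Z')=(g_{k,3},g_{k,2},Z_k,Z_k),\\
m_k^{3}&\quad\textrm{for }(3,3,4),\textrm{ with }(g,g',Z,Z')=(g_{k,3},g_{k+1,4},Z_k,Z_k').
\end{align*}
Define
$$m_k=2^{-\sqrt k}\Big(\epsilon_km_k^{1}-m_k^{2}+(|Z_k'|/|Z_k|)^{1/2}m_k^{3}\Big),\qquad m^*=\sum_{k\geq k_0}m_k.$$
Because $2^{-\sqrt k}$ decays faster than any power of $k$, the series converges in every $C^N$. Let $m$ be given by Equation (\ref{MSUM}), and put $C=\E_m$ and $u_0=U_{k_0}$.

The three frequencies are comparable on the support of $m$, so $\|C(u,v)\|_{H^s}\leq K_s\|u\|_{H^3}\|v\|_{H^s}$ for $s\geq0$. Picard iteration gives a unique maximal mild $H^{10}$ solution on an interval $[0,T)$. It is smooth by the same estimate, it satisfies $\|u\|_2\leq1$, and its $H^{10}$ norm is unbounded if $T<\infty$.

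Let $\mathcal{V}$ be the closed subspace of $H^{10}$ consisting of the fields
$$\sum_k\Dil^k\big(\psi_2(G_k,Z_k)+\psi_3(G_k',Z_k)\big),\qquad G_k\in L^2(2\mathcal{I}_k),\quad G_k'\in L^2(3\mathcal{I}_k).$$
It is invariant under $e^{-t\Lambda^{2\alpha}}$. For $u\in\mathcal{V}$ put $X_k=\langle u,U_k\rangle$, $Y_k=\langle u,V_k\rangle$, and $Y_{k_0-1}=0$. The weights $m_k(2^{-j}\,\cdot)$ with $j\neq k$ contribute nothing to $C(u,u)$, since $\hat u$ vanishes on their shells. For $j=k$ we use Proposition \ref{PUMP} and the identity $\E_{m_k(2^{-k}\cdot)}(\Dil^kf,\Dil^kf)=2^{5k/2}\Dil^k\E_{m_k}(f,f)$. We obtain $-C(u,u)=\sum_k(\mathcal{F}_kU_k+\mathcal{G}_kV_k)$, where
\begin{equation}\label{TODA}
\begin{aligned}
\mathcal{F}_k&=c_{k-1}Y_{k-1}^2-c_kY_k^2-\epsilon_kc_kX_kY_k,\\
\mathcal{G}_k&=c_k(X_k-X_{k+1})Y_k+\epsilon_kc_kX_k^2.
\end{aligned}
\end{equation}
Thus the Picard iterates, and hence the solution, stay in $\mathcal{V}$, and
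\begin{equation}\label{DUH}
u(t)=e^{-t\Lambda^{2\alpha}}u_0+\sum_k\int_0^te^{-(t-s)\Lambda^{2\alpha}}\big(\mathcal{F}_k(s)U_k+\mathcal{G}_k(s)V_k\big)\,ds.
\end{equation}

\subsection{Dynamics of the Cascade}
Without seeds and dissipation, Equation (\ref{TODA}) describes equal masses with velocities $X_k$ and repulsive exponential potentials. Each collision passes the velocity to the next mass. The seeds $\epsilon_k$ start the collisions and keep them apart in time.

\begin{lemma}\label{ODE}
On $[0,T)$ we have $|X_k|,|Y_k|\leq1$, and:
\begin{enumerate}
\item[(a)] $|X_k'-\mathcal{F}_k|\leq\nu_k$ and $|Y_k'-\mathcal{G}_k|\leq\nu_k$;
\item[(b)] $|Y_k(t)|\leq\int_0^t|\mathcal{G}_k|$ and $|X_{k+1}(t)|\leq\int_0^t|\mathcal{F}_{k+1}|$;
\item[(c)] $Y_k\geq0$ and $Y_k'\geq\mathcal{G}_k-\nu_kY_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first bounds and (a) follow from $\|u\|_2\leq1$, since $U_k,V_k$ have frequencies at most $2^{k+2}$. Part (b) follows from Equation (\ref{DUH}).

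For (c), restrict to the frequency shell of $V_k$, where $\mathcal{A}=\Lambda^{2\alpha}$ is bounded and self-adjoint. The part $v$ of $u$ in this shell solves $v'=-\mathcal{A}v+\mathcal{G}_kV_k$ with $v(0)=0$. Let $\Pi$ be the projection orthogonal to $V_k$, and let $f=\Pi\mathcal{A}V_k$. Then $(\Pi v)'=-\Pi\mathcal{A}\Pi v-Y_kf$. Solving for $\Pi v$ gives
$$Y_k'=\mathcal{G}_k-\langle\mathcal{A}V_k,V_k\rangle Y_k+\int_0^t\langle e^{-(t-s)\Pi\mathcal{A}\Pi}f,f\rangle Y_k(s)\,ds.$$
With $X_k,X_{k+1}$ regarded as given, this is a linear equation for $Y_k$ with a nonnegative kernel and the nonnegative source $\epsilon_kc_kX_k^2$. An integrating factor and successive approximation show that $Y_k\geq0$. Dropping the integral proves (c).
\end{proof}

Put $Q_k(t)=c_k\int_0^t|X_k|\,ds$.

\begin{lemma}\label{QUIET}
Suppose that $t<T$, $t\leq1$, and $Q_j(t)\leq j^5/4$. Then on $[0,t]$, for all $k\geq j$,
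$$Y_k^2\leq\epsilon_k,\qquad|X_{k+1}|\leq17c_k\epsilon_k,\qquad Q_{k+1}\leq\tfrac12.$$
In particular, it is impossible that $T\leq1$ and $Q_j\leq j^5/4$ on all of $[0,T)$.
\end{lemma}
\begin{proof}
The function $\sup_{k>j}Q_k$ vanishes initially. It is continuous because $c_k|X_k|\leq K\|u\|_{H^{10}}$. While it is at most one, Lemma \ref{ODE}(b) and Gr\"onwall's inequality give $Y_k\leq\epsilon_kc_ke^{k^5/4+1}\leq\epsilon_k^{1/2}$ for $k\geq j$. Hence $|X_{k+1}|\leq c_k\epsilon_k+2c_{k+1}\epsilon_{k+1}\leq17c_k\epsilon_k$, and $Q_{k+1}\leq136c_k^2\epsilon_k\leq1/2$. Continuity proves the bounds.

They imply $|\mathcal{F}_{k+1}|+|\mathcal{G}_{k+1}|\leq Kc_k\epsilon_k^{1/2}$ for $k\geq j$. If this held on $[0,T)$ with $T\leq1$, Equation (\ref{DUH}) would bound $u$ in $H^{10}$, a contradiction.
\end{proof}

\begin{proposition}\label{CASCADE}
There are increasing times $t_k<T$, with $t_k\leq1$, such that $X_k(t_k)\geq1/2$ for all $k\geq k_0$.
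\end{proposition}
\begin{proof}
Starting from $t_{k_0}=0$, we construct $t_k<T$ with
$$t_k\leq\sum_{j=k_0}^{k-1}\frac{5j^7}{c_j},\qquad X_k(t_k)\geq1-\sum_{j=k_0}^{k-1}\frac2{j^2},\qquad Q_k(t_k)\leq\frac{k^5}4.$$
For large $k_0$, both infinite sums are less than $1/2$. Given $t_k$, write $X=X_k$, $Y=Y_k$, $W=X_{k+1}$, $c=c_k$, and $\theta=k^{-2}/2$. We follow the larger eigenvalue of the two-particle Toda matrix,
$$\lambda=\tfrac12\Big(X+W+\sqrt{(X-W)^2+2Y^2}\Big)\geq X.$$
Let $[t_k,t_{k+1})\subset[t_k,T)$ be the maximal interval on which
\begin{equation}\label{BOOT}
\lambda-W>2\theta,\qquad Q_{k+1}<k^5/4,\qquad c(t-t_k)<5k^7.
\end{equation}
By Lemma \ref{QUIET} with $j=k$, these inequalities hold at $t_k$. On the whole interval, the same lemma with $j=k+1$ gives $Y_{k+1}^2\leq\epsilon_{k+1}$. With $\nu=10k^{-10}c$, Lemma \ref{ODE}(a) and Equation (\ref{RATES}) then give
$$X'\geq-cY^2-\nu,\qquad|Y'-c(X-W)Y|\leq\nu,\qquad|W'-cY^2|\leq\nu.$$
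The square root in $\lambda$ does not vanish, since $\lambda>W$. The partial derivatives of $\lambda$ have modulus at most one, and $\partial_X\lambda\geq0$. Its derivative along the vector field $(-Y^2,(X-W)Y,Y^2)$ is zero. Therefore
\begin{equation}\label{LAMBDA}
\lambda'\geq-3\nu.
\end{equation}

Since $\lambda-W\leq(X-W)_++Y$, we have $X-W\geq\theta$ whenever $Y\leq\theta$. At such times Lemma \ref{ODE}(c) gives
\begin{equation}\label{GROW}
Y'\geq\tfrac12c\theta Y+\epsilon_kcX^2.
\end{equation}
So there is $s\in[t_k,t_{k+1}]$ with $Y<\theta$ on $[t_k,s)$ and $Y\geq\theta$ on $[s,t_{k+1})$.

We bound the lengths of these two intervals. Since $X'\geq-2c$, we have $X\geq1/4$ for a time $1/(8c)$. If the first interval lasts that long, Equation (\ref{GROW}) raises $Y$ to at least $\epsilon_k/128$, after which $Y$ grows exponentially. Thus
$$c(s-t_k)\leq\tfrac18+\tfrac2\theta\log(128\theta/\epsilon_k)\leq1+4k^7.$$
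On the second interval $W'\geq c\theta^2/2$ and $|W|\leq1$, so $c(t_{k+1}-s)\leq16k^4$. Hence $c(t_{k+1}-t_k)<5k^7$.

On the first interval, Equation (\ref{GROW}) also gives $Y(t)\leq\theta e^{-c\theta(s-t)/2}$. By Lemmas \ref{ODE}(b) and \ref{QUIET},
$$|W(t)|\leq\theta e^{-c\theta(s-t)}+17c\epsilon_k\qquad(0\leq t<s).$$
Integrating, and using $|W|\leq1$ afterwards, we find $Q_{k+1}\leq9+128k^4<k^5/4$ on $[0,t_{k+1})$.

Lemma \ref{QUIET} now shows that $t_{k+1}<T$. Only the first inequality in (\ref{BOOT}) can fail at $t_{k+1}$. By Equation (\ref{LAMBDA}),
$$W(t_{k+1})=\lambda(t_{k+1})-k^{-2}\geq X(t_k)-150k^{-3}-k^{-2}\geq X(t_k)-2k^{-2}.$$
This completes the induction.
\end{proof}

\subsection{Identifying the Singular Set}
\begin{proof}[Proof of Theorem \ref{BLOWUP}]
Consider the compact set
$$\Sigma=\Big\{\ell\sum_{k\in\mathcal{N}}\sigma_k2^{-k}\,\mathbf{e}:\ \sigma_k=\pm1\Big\}.$$
Its Hausdorff distance from $2^{-k}Z_k\mathbf{e}$ is at most $2^{1-k}\ell$, and the $2^{n_k}$ points of the latter set are $2^{2-k}\ell$-separated. The resulting covers give $\dim\Sigma\leq d$. Independent fair signs define a probability measure on $\Sigma$ that gives mass at most $K2^{-n_k}$ to each ball of radius $2^{-k}$. Since $n_k/k\to d$, the mass distribution principle gives $\dim\Sigma=d$.

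Let $\psi=\Dil^k\psi_\varrho(g_{k,\varrho},z)$, with $\varrho\in\{2,3\}$ and $z\in Z_k$. On a fixed annulus, all derivatives of $e^{-t|\xi|^{2\alpha}}$ are bounded uniformly in $t\geq0$. Integration by parts therefore gives, for all $j,N$ and some $K=K(j,N)$,
\begin{equation}\label{PACKET}
|\nabla^je^{-t\Lambda^{2\alpha}}\psi(x)|\leq Kk^K2^{(3/2+j)k}\langle2^kx-z\mathbf{e}\rangle^{-N},\qquad t\geq0.
\end{equation}

Let $x_0\in\Sigma$ and $\rho>0$. Take $\varrho=2$, and choose $z\in Z_k$ with $|x_0-2^{-k}z\mathbf{e}|\leq2^{1-k}\ell$. Since $u\in\mathcal{V}$, Equation (\ref{ORTH}) and Proposition \ref{CASCADE} give
$$\langle u(t_k),\psi\rangle=|Z_k|^{-1/2}X_k(t_k)\geq2^{-k/2-1}.$$
By Equation (\ref{PACKET}), $\|\psi\|_1\leq Kk^K2^{-3k/2}$, and the $L^2$ norm of $\psi$ outside $x_0+B_\rho$ is $O(2^{-k})$. For large $k$ we conclude that
$$\|u(t_k)\|_{L^\infty(x_0+B_\rho)}\geq K^{-1}k^{-K}2^k.$$
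Thus $T=\lim t_k\leq1$, and $u$ is unbounded near $(x_0,T)$.

Now let $x_0\notin\Sigma$. For large $k$, a fixed neighborhood of $x_0$ stays a fixed distance from $2^{-k}Z_k\mathbf{e}$. We have $|\mathcal{F}_k|+|\mathcal{G}_k|\leq K8^k$ and $|Z_k|\leq2^k$. By Equation (\ref{PACKET}) with $N$ large, each spatial derivative of the series (\ref{DUH}) converges on that neighborhood, uniformly for $t<T$. Hence $S_T=\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Since $5-4\alpha\leq1$, Theorem \ref{BLOWUP} applies and gives $C=\E_m$ and the second assertion. The scaling law follows from $m(2\,\cdot)=m$. By Lemma \ref{AVERAGE}, $C$ is an averaged version of $\E$ with trivial rotations and dilations. It is therefore admissible, and Theorem \ref{PR} gives the first assertion.
\end{proof}

\section{Technical Lemmas}
\subsection{Multipliers and Localization}
Decomposing into dyadic annuli, we get for $R\geq1$ and $\sigma>(n+\gamma)/2$:
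\begin{equation}\label{TAIL}
\int_{|y|\geq R}\frac{|f|}{|y|^{\sigma}}\leq KR^{(n+\gamma)/2-\sigma}\|f\|_*,\qquad\int\frac{|f||g|}{\langle y\rangle^{n}}\leq K\|f\|_*\|g\|_*.
\end{equation}
We use two standard consequences of dyadic decomposition in frequency. Away from the origin, the $k$th derivatives of the kernel of a multiplier of order zero are $O(|x|^{-n-k})$. A compactly supported symbol whose $k$th derivatives are $O(|\xi|^{\sigma-k})$ for all $k$, with $\sigma>-n$, has kernel $O(\langle x\rangle^{-n-\sigma})$.

\begin{lemma}\label{MULT}
Let $M$ have order zero, $f\in H^\infty$, $J\geq0$, $\phi\in C_c^\infty(B_1)$, and $\chi\in C_c^\infty(B_3)$. The following hold, with constants linear in some norm $\|M\|_k$.
\begin{enumerate}
\item[(a)] $\|Mf\|_*\leq K\|f\|_*$.
\item[(b)] $\|MP_{\leq J}f\|_{C^1(B_4)}\leq K_J\|f\|_*$.
\item[(c)] $\|\nabla MP_{\leq J}f\|_{L^2(B_R)}\leq K_JR^{n/2}\|\Lambda^\alpha f\|_*$ for $R\geq1$.
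\item[(d)] $\|MP_{>J}f\|_*+\|\chi MP_{>J}f\|_{H^s}\leq K2^{(s-\alpha)J}\|\Lambda^\alpha f\|_*$ for $0\leq s\leq\alpha$.
\item[(e)] $\|[M,\phi]f\|_{H^1}\leq K\|f\|_*$, and $|\nabla^jM(\phi f)|\leq K|x|^{-n-j}\|f\|_*$ outside $B_2$.
\item[(f)] If $M$ is supported in $|\xi|\leq2^{J+1}$, then $\|MB(f,f)\|_{L^\infty(B_1)}\leq K_J\|f\|_*^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), split $f$ at $|y|=2R$. Use $L^2$ boundedness for the inner part. By Equation (\ref{TAIL}), the outer part contributes $O(R^{(\gamma-n)/2}\|f\|_*)$ pointwise on $B_R$. Part (b) follows from the kernel bounds and Equation (\ref{TAIL}).

For (c), choose $\sigma$ with $\max(0,\alpha-1)<\sigma<(n-\gamma)/2$. The kernel of $\nabla MP_{\leq J}\Lambda^{-\alpha}$ is bounded by $K_J\langle x\rangle^{\sigma-n}$. Split $\Lambda^\alpha f$ at $|y|=2R$. Young's inequality gives the factor $R^{\sigma+\gamma/2}\leq R^{n/2}$ for the inner part, and Equation (\ref{TAIL}) bounds the outer part pointwise.

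For (d), write $MP_{>J}f=2^{(s-\alpha)J}(1-\Delta)^{-s/2}g$, where $g=M'\Lambda^\alpha f$ and $M'$ has order zero uniformly in $J$. Part (a) bounds $\|g\|_*$ and the first norm. For the second, split $g$ at $|y|=4$, and use Plancherel's theorem inside and the kernel bounds outside.

For (e), the pointwise estimate is immediate. For the commutator, split $f$ at $|y|=2$. The inner part is handled in frequency space by $\langle\xi\rangle|M(\xi)-M(\xi')|\leq K\langle\xi-\xi'\rangle$. On the outer part the commutator equals $-\phi M$, and the kernel bounds apply.

For (f), write $B(f,f)=\int M_3^*\operatorname{div}(M_1f\otimes M_2f)\,d\mu$. The kernel of $MM_3^*\operatorname{div}$ is bounded by $K_J\langle x\rangle^{-n}$, so (a) and Equation (\ref{TAIL}) finish the proof.
\end{proof}

\subsection{Weighted Operators as Averages}
We separate variables by Fourier series, a standard device for multilinear multipliers. Measurability of a random multiplier is understood as joint measurability of its symbol in $(\omega,\xi)$, which makes all its norms measurable.

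\begin{lemma}\label{AVERAGE}
Let $m^*\in C_c^\infty(\Gamma)$ be a nonzero weight supported where $2\leq|\xi_i|\leq5$, and define $m$ by Equation (\ref{MSUM}). Then $\E_m$ has the form (\ref{AVG}) with trivial rotations and dilations.
\end{lemma}
\begin{proof}
Let $\chi$ be smooth and radial, supported in $1<|\xi|<6$, and equal to one for $2\leq|\xi|\leq5$. Put $\chi_p(\xi)=\chi(\xi)e^{\ii p\cdot\xi/2}$ for $p\in\Z^3$. Expanding $m^*$ as a function of $(\xi_1,\xi_2)\in[-2\pi,2\pi]^6$, we have on $\Gamma$
$$m^*=\sum_{p,q}b_{pq}\,\chi_p(\xi_1)\chi_q(\xi_2)\chi(\xi_3),$$
with real, rapidly decaying coefficients. Let $b=\sum|b_{pq}|$. Choose $(p,q)$ with probability $|b_{pq}|/b$, and take independent fair signs $\sigma_j,\sigma_j'$ for $j\in\Z$. Set
$$m_1=b\operatorname{sgn}(b_{pq})\sum_j\sigma_j\chi_p(2^{-j}\cdot),\quad m_2=\sum_j\sigma_j'\chi_q(2^{-j}\cdot),\quad m_3=\sum_j\sigma_j\sigma_j'\chi(2^{-j}\cdot).$$
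These are multipliers of order zero with norms polynomial in $p,q$, so the moment condition holds. The expectation of $\sigma_{j_1}\sigma'_{j_2}\sigma_{j_3}\sigma'_{j_3}$ is one if $j_1=j_2=j_3$ and zero otherwise. Hence $m_1(\xi_1)m_2(\xi_2)m_3(\xi_3)$ has expectation $m$, and the claim follows from Equation (\ref{EM}).
\end{proof}

\subsection{Carrier Frequencies}
Let $\Gamma_1=\{\boldsymbol{\vartheta}\in\R^3:\vartheta_1+\vartheta_2+\vartheta_3=0\}$.

\begin{lemma}\label{CARRIER}
There are small $h>0$ and $0<\delta<h/2$ such that, for each triple in (\ref{TRIPLES}), there are smooth real functions $w_{\mathbf{l}}(\mathbf{r},\boldsymbol{\vartheta})$, $\mathbf{l}\in\mathcal{L}$, defined for $|r_i-\varrho_i|\leq\delta$ and $\boldsymbol{\vartheta}\in\Gamma_1$ with $|\vartheta_i|\leq\delta$, that satisfy
\begin{equation}\label{CARRID}
\sum_{\mathbf{l}\in\mathcal{L}:\,l_i=l}w_{\mathbf{l}}(\mathbf{r},\boldsymbol{\vartheta})\,a_i(\mathbf{r},h\mathbf{l}+\boldsymbol{\vartheta})=4\kappa_i\qquad(i=1,2,3,\ \ l\in L_{\varrho_i}).
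\end{equation}
They are invariant under $(\mathbf{l},\boldsymbol{\vartheta})\mapsto(-\mathbf{l},-\boldsymbol{\vartheta})$ and under exchange of the indices $1$ and $2$.
\end{lemma}
\begin{proof}
The left side defines a linear map from $\R^{\mathcal{L}}$ into the hyperplane of vectors in $\R^{48}$ with sum zero, since $a_1+a_2+a_3=0$. The right side lies in that hyperplane. It suffices to prove that the map is onto the hyperplane when $r_i=\varrho_i$, $\boldsymbol{\vartheta}=0$, and $h$ is small. Surjectivity then persists nearby, and the solution of least norm is smooth and inherits both symmetries.

Define $\sigma$ by $\varrho_3^2=(1+3\sigma)\varrho_1^2$, so that $\sigma$ is $5/12$, $-5/27$, or $7/27$. Let $\boldsymbol{\zeta}=h(a,b,-a-b)$. Up to the common sign $\operatorname{sgn}(\zeta_1\zeta_2\zeta_3)$ and errors $O(h^3)$, the definition of $e(\xi)$ gives
$$s_1=\zeta_2+\tfrac{1-3\sigma}2\zeta_1,\qquad s_2=\zeta_3+\tfrac{1+3\sigma}2\zeta_2,\qquad s_3=\zeta_1+\tfrac12\zeta_3.$$
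By Equation (\ref{COEFF}), $(a_1,a_2,a_3)$ is a nonzero multiple of
$$\big(a-\sigma b,\ b-\sigma a,\ -(1-\sigma)(a+b)\big)+O(h^2).$$
Rescaling the columns does not change the rank, so it is enough to prove surjectivity for these limiting coefficients.

Write $L=L_2$ and $L_{\varrho_3}=qL$, where $q\in\{1,2\}$. Call $a,b\in L$ compatible if $a+b\in qL$. By duality, we must show that if
\begin{equation}\label{DUAL}
(a-\sigma b)f_1(a)+(b-\sigma a)f_2(b)=(1-\sigma)(a+b)f_3(-a-b)
\end{equation}
for all compatible $a,b$, then $f_1,f_2,f_3$ equal one common constant. No coefficient here vanishes, because the denominator of $\sigma$ exceeds $8$.

Exchanging $a$ and $b$ shows that $g=f_1-f_2$ obeys $(a-\sigma b)g(a)=(b-\sigma a)g(b)$. For distinct, pairwise compatible $a,b,c$, this forces $g(a)=0$, because
\begin{multline*}
(a-\sigma b)(b-\sigma c)(c-\sigma a)-(b-\sigma a)(c-\sigma b)(a-\sigma c)\\
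=\sigma(1+\sigma)(a-b)(b-c)(c-a)\neq0.
\end{multline*}
Every $a\in L$ lies in such a triple. For $q=2$, take three numbers of the same sign and parity. For $q=1$ and $a>0$, take $\{1,2,3\}$ or $\{a,-1,-2\}$, and reflect for $a<0$. Thus $f_1=f_2=:f$.

Subtracting a constant, assume $f(q)=0$. The left side of Equation (\ref{DUAL}) depends only on $a+b$. Compare $q(1,3)$ with $q(2,2)$, then $q(1,4)$ with $q(2,3)$, then $q(2,4)$ with $q(3,3)$. This gives
$$\begin{pmatrix}4-4\sigma&\sigma-3&0\\2-3\sigma&3-2\sigma&\sigma-4\\1-2\sigma&3\sigma-3&2-\sigma\end{pmatrix}\begin{pmatrix}f(2q)\\f(3q)\\f(4q)\end{pmatrix}=0.$$
The determinant is $-\sigma(\sigma+1)(\sigma+3)\neq0$, so $f$ vanishes on $q\{1,2,3,4\}$. The pairs $(q,2q)$ and $(4q,-q)$ then give $f(-q)=0$, and the same matrix shows that $f$ vanishes on $-q\{1,2,3,4\}$. Each element of $qL$ is a sum of two of these eight numbers, so $f_3=0$. Each remaining $a\in L$ is compatible with itself if $q=2$, and with $-\operatorname{sgn}a$ if $q=1$. Hence $f=0$.
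\end{proof}

\subsection{Envelopes}
The last lemma rests on the fact, familiar from the theory of box splines, that convolution with an interval creates a lattice of zeros in the Fourier transform.

\begin{lemma}\label{ENV}
Let $\tau>0$ and $\ell=2\pi/\tau$. There are even real functions $\varphi_2,\varphi_3,\varphi_4\in C^\infty(\R)$, supported in $[-8\tau,8\tau]$, such that $\varphi_4(\vartheta)=2^{-1/2}\varphi_2(\vartheta/2)$ and $\int\varphi_\varrho^2e^{\ii z\vartheta}d\vartheta=\delta_{z0}$ for $z\in\ell\Z$. For each triple in (\ref{TRIPLES}) there is an even real $\Theta\in C^\infty(\Gamma_1)$, supported in $|\vartheta_i|\leq8\tau$ and symmetric in $\vartheta_1,\vartheta_2$, such that
\begin{multline}\label{ENVID}
\int_{\Gamma_1}\Theta(\boldsymbol{\vartheta})\,\varphi_{\varrho_j}(\vartheta_j)\varphi_{\varrho_k}(\vartheta_k)\,e^{-\ii z\vartheta_j-\ii z'\vartheta_k}H(\vartheta_i)\,d\vartheta_1d\vartheta_2\\
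=\delta_{zz'}\int\varphi_{\varrho_i}(\vartheta)e^{\ii z\vartheta}H(\vartheta)\,d\vartheta
\end{multline}
whenever $\{i,j,k\}=\{1,2,3\}$, $z,z'\in\ell\Z$, and $H\in L^2(\R)$.
\end{lemma}
\begin{proof}
By scaling we may take $\tau=1$. Let $W=(W_1,W_2)$ be a random vector with a smooth, radial, nonincreasing density that is positive exactly on the open unit disc. Let $y_1,\ldots,y_6$ be uniform on $[-\frac12,\frac12]$, all these variables being independent. Let $p_2,p_3,p_4$ be the densities of
$$2W_1+\sum_{j=1}^4y_j,\qquad3W_1+y_1+y_2+2y_3+2y_4,\qquad4W_1+2\sum_{j=1}^4y_j.$$
Each $p_\varrho$ is smooth, even, and positive exactly on $(-2\varrho,2\varrho)$. It is nonincreasing in $|\vartheta|$, since convolution preserves this property. Its Fourier transform vanishes on $2\pi\Z\setminus\{0\}$. Put $\varphi_\varrho=\sqrt{p_\varrho}$.

Choose $\omega_i\in\R^2$ with $|\omega_i|=\varrho_i$ and $\sum\omega_i=0$. No two are parallel. Let $R=(y_1-y_2,\,y_2-y_3,\,y_3-y_1)$, and let $\boldsymbol{\vartheta}=(\omega_i\cdot W)_{i=1}^3+S$, where
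$$S=\begin{cases}R+(y_4+y_5)(1,1,-2)&\textrm{for }(2,2,3),\\
2R+(y_4+y_5)(1,1,-2)&\textrm{for }(3,3,4),\end{cases}$$
and, for $(3,3,2)$,
$$S=(y_1+y_2)(2,-2,0)+(y_3+y_4)(1,0,-1)+(y_5+y_6)(0,1,-1).$$
This random vector has an even density $P\in C_c^\infty(\Gamma_1)$, with marginals $p_{\varrho_i}$. Define $\Theta=P/\prod_i\varphi_{\varrho_i}(\vartheta_i)$, with value zero where the denominator vanishes. The left side of Equation (\ref{ENVID}) is the expectation of
$$e^{-\ii(z-z')\vartheta_j}\,e^{\ii z'\vartheta_i}H(\vartheta_i)/\varphi_{\varrho_i}(\vartheta_i).$$
If $z=z'$, this equals the right side. In each of the three cases, one of the uniform variables occurs in $\vartheta_j$ with a nonzero integer coefficient and does not occur in $\vartheta_i$. If $z\neq z'$, integration in that variable gives zero. Averaging $\Theta$ with its image under $\vartheta_1\leftrightarrow\vartheta_2$ preserves Equation (\ref{ENVID}) and gives the symmetry.

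It remains to prove smoothness. Let $f$ be a fixed smooth compactly supported function on $\R$ or $\R^2$, and let $\mathbb{H}$ be a closed half-space. Taylor's formula on a cube of side $s\leq1$ in $\mathbb{H}$ gives $|\nabla^kf|\leq K(s^{-k-2}\|f\|_{L^1(\mathbb{H})}+s^N)$ on $\mathbb{H}$, for any $N$. Hence $|\nabla^kf|\leq K\|f\|_{L^1(\mathbb{H})}^{1-\epsilon}$ there, for any $\epsilon\in(0,1)$, with $K$ independent of $\mathbb{H}$. Monotonicity gives $\int_{|\vartheta|}^\infty p_\varrho\leq Kp_\varrho(\vartheta)$. Therefore
$$|p_\varrho^{(k)}(\vartheta)|\leq Kp_\varrho(\vartheta)^{1-\epsilon},\qquad|\nabla^kP(\boldsymbol{\vartheta})|\leq Kp_{\varrho_i}(\vartheta_i)^{1-\epsilon}\quad(i=1,2,3).$$
By the chain rule, each derivative of $\sqrt{p_{\varrho_i}}$ and of $P/\sqrt{p_{\varrho_i}(\vartheta_i)}$ is $O(p_{\varrho_i}^{1/4})$. Both functions thus extend smoothly by zero across $|\vartheta_i|=2\varrho_i$. Finally, a point of $\operatorname{supp}P$ with $|\vartheta_i|=2\varrho_i$ can arise only from $W=\pm\omega_i/\varrho_i$. So at most one factor in the denominator of $\Theta$ vanishes at any point of $\operatorname{supp}P$, and $\Theta$ is smooth.
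\end{proof}

\end{document}
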